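\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Semigroup bounds for linearized Navier-Stokes around a stable boundary layer profile: an adjoint approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the semigroup bounds of Grenier and Nguyen \cite[Theorem 2.5]{GN} for Navier-Stokes linearized around a monotonic, Euler stable boundary layer. The construction of the Orr-Sommerfeld Green function is replaced by one energy identity for the adjoint problem, together with the theorems of Herglotz and Harnack. The spectral assumption of \cite{GN} is proved along the way.

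As printed, their theorem is false: it fails for wave numbers $1\ls\alpha\ll\nu^{-1/4}$, and for profiles with, for instance, a Gaussian tail. We prove both facts. Under a tail condition, which is necessary apart from bounds on two higher derivatives, we obtain both estimates with the stated constants at all other wave numbers, and with corrected constants in the exceptional range.
\end{abstract}

\section{Introduction}

We consider the Navier-Stokes equations with viscosity $\sqrt\nu\ll1$ on the half plane, linearized at a shear flow $(U(z),0)$. At horizontal wave number $\alpha>0$, the vorticity solves
\begin{equation}\label{NS}
\partial_t\omega=L_\alpha\omega:=\sqrt\nu\,\Delta_\alpha\omega-i\alpha U\omega+i\alpha U''\phi,\qquad \Delta_\alpha\phi=\omega,\qquad \phi(0)=\phi'(0)=0,
\end{equation}
where $\Delta_\alpha=\partial_z^2-\alpha^2$. As in \cite{GN}, the profile is real analytic and strictly monotonic on $[0,\infty)$, say increasing, with $U(0)=0$. It tends to a finite limit $U_+$ exponentially fast, with four derivatives, and \eqref{NS} has no growing mode when $\nu=0$. Viscosity creates eigenvalues with real part of order $\nu^{1/4}$ \cite{GGN}. The problem is to show that $e^{L_\alpha t}$ grows no faster than they do, in a sup norm adapted to the boundary sublayer.

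\subsection{Spectral approach}

The argument of \cite{GN} builds four Orr-Sommerfeld solutions near the critical layer, by Langer's transformation and a Rayleigh-Airy iteration, and then integrates the resulting Green function. We take three steps instead.

First, a stable profile is concave. The adjoint Euler operator is therefore symmetric and positive in $L^2(-U''dz)$. With a slip condition at the wall, the viscous resolvent inherits enough positivity to be the Cauchy transform of a finite measure, so its inverse Laplace transform is explicit.

Second, the no-slip condition is a rank one correction, whose Evans function is $1+\mathcal O(\nu^{1/4}/\Re\lambda)$. Harnack's inequality turns the absence of zeros into a uniform lower bound. By duality, this controls the stream function.

Third, the vorticity is recovered from the stream function by a maximum principle, which is also our only pointwise estimate in the critical layer.

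\subsection{Earlier work}

Grenier and Nguyen later shortened their Green function construction near the lower stability branch \cite{GN2}. In \cite{GN3} they use the semigroup bound only for $\alpha\ls\nu^{1/8}$. The methods closest to ours are the energy estimates for concave profiles of G\'erard-Varet, Maekawa and Masmoudi \cite{GMM,GMM2} and of Chen, Wu and Zhang \cite{CWZ}. In our variables these give the rate $C\nu^{1/6}\alpha^{2/3}$, which is of order $\nu^{1/4}$ on the lower branch and larger above it.

Several ingredients are borrowed. Solving a slip problem first and then correcting at the wall is the scheme of \cite{CLWZ,CWZ,GMM2}; see also \cite{AH}. The two quadratic forms in our energy identity are the classical ones of Rayleigh, Fj\o rtoft and Arnold; see \cite{DR}. The adjoint equation is studied through its Green function in \cite{QR}. The unknown $u/U'$ comes from the theory of Prandtl's equation \cite{AWXY,MW}, and the boundary condition for the vorticity is of the type used in \cite{Mae}. Section \ref{sec-Ray} is Tollmien's perturbation of a neutral mode \cite{DR,Lin}. Resolvent bounds by contradiction appear, for instance, in \cite{WZZ}. No result of \cite{GN} is used.

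\section{Main results}

\subsection{Semigroup bounds in boundary layer spaces}

Set $\mu=\sqrt\nu$, $\sigma=\nu^{1/4}$, $\delta=\nu^{1/8}$ and $\Lambda=|\log\nu|$. Fix $\beta>0$ and $P>1$. The norm $\|\cdot\|_{\beta,\gamma,1}$ of \cite{GN,GN3} is equivalent, uniformly in $\nu$, to
$$\|\omega\|=\sup_{z\ge0}\frac{|\omega(z)|}{\rho(z)},\qquad \rho(z)=e^{-\beta z}\Big(1+\delta^{-1}(1+z/\delta)^{-P}\Big).$$
Initial data are vorticities of no-slip fields, that is, $\int_0^\infty e^{-\alpha z}\omega_\alpha\,dz=0$. Since solutions satisfy this identity for $t>0$, other data cannot remain bounded in norm as $t\to0$. Let $\lambda_{\alpha,\nu}$ be the most unstable eigenvalue of $L_\alpha$, or $0$ if there is none, and let
$$\gamma_0=\limsup_{\nu\to0}\ \sup_\alpha\ \nu^{-1/4}\Re\lambda_{\alpha,\nu}.$$
Our tail condition is that, for some $\eta>\beta$,
\begin{equation}\label{H}
|U^{(j)}|\le CU'\quad(j=2,3,4),\qquad U'(z)\le Ce^{-\eta(z-y)}U'(y)\quad(z\ge y).
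\end{equation}
The profiles $1-e^{-z}$ and $\tanh z$ satisfy it with $\eta=1$ and $\eta=2$. Zeros of $U''$ are allowed.

\begin{theorem}\label{main}
Assume \eqref{H}. Then $\gamma_0<\infty$. Given $\gamma_1>\gamma_0$ and $c_0>0$, there are $\alpha_0,C_0>0$ such that, for small $\nu$ and all $t>0$,
\begin{align}
\|e^{L_\alpha t}\omega_\alpha\|&\le C_\nu\,e^{\gamma_1\nu^{1/4}t}e^{-\frac14\alpha^2\sqrt\nu t}\|\omega_\alpha\|,\label{b0}\\
\|\partial_ze^{L_\alpha t}\omega_\alpha\|&\le C_\nu\Big(\nu^{-1/8}+(\sqrt\nu t)^{-1/2}\Big)e^{\gamma_1\nu^{1/4}t}e^{-\frac14\alpha^2\sqrt\nu t}\|\omega_\alpha\|,\label{b1}
\end{align}
with the following constants:
\begin{itemize}
\item[(i)] $C_\nu=C_0(1+\alpha^2\nu^{-1/4})$ if $\alpha\le\alpha_0$;
\item[(ii)] $C_\nu=C_0$ if $\alpha\ge c_0\nu^{-1/4}$;
\item[(iii)] in between, $C_\nu=C_0\nu^{-1/4}$ in \eqref{b0} and $C_\nu=C_0\nu^{-1/4}|\log\nu|$ in \eqref{b1}.
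\end{itemize}
\end{theorem}

Cases (i) and (ii) are the estimates of \cite[Theorem 2.5]{GN}. Moreover \eqref{b0} holds for every $\alpha$ with the constant $C\nu^{-1/4}$ announced in the introduction of \cite{GN}. However, \cite{GN} claims $C_\nu=C_0$ in case (iii) as well, and does not assume \eqref{H}. That statement is false.

\begin{theorem}\label{false}
Let $U$ be as in the introduction, without assuming \eqref{H}.

(a) If $\alpha\gtrsim1$ and $\alpha\nu^{1/4}\to0$, then for some fixed $t_0$ the operator norm of $e^{L_\alpha t_0}$ tends to infinity. For fixed $\alpha$, it is at least $\nu^{-1/8}/C$.

(b) If \eqref{b0} holds as in (i), then $|U''|\le CU'$, and the second inequality in \eqref{H} holds for some $\eta>\beta$.
\end{theorem}

\begin{remark}
The only added hypothesis that we do not show to be necessary is \eqref{H} for $j=3,4$. We do not claim that (iii) is optimal. The Green function estimates of \cite{GN} are bypassed, not reproved.
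\end{remark}

\subsection{Notation}

Constants in $\ls$ are independent of $\nu,\alpha,\lambda,t$. We write $\alpha_-=\min(\alpha,1)$, $\alpha_+=\max(\alpha,1)$, $b=-U''$, $V=U_+-U$, and
$$E_x(y)=e^{-\alpha(y-x)}1_{y\ge x},\qquad Jf(x)=\int E_xf,\qquad J^tf=\int f(x)E_x\,dx,\qquad Tf=\frac{J(U'f)}{U'},$$
with integrals over $\mathbb R_+$. Then $G=J^tJ$ is the Dirichlet inverse of $-\Delta_\alpha$. Let
$$\cP=\partial_t+i\alpha U-\mu\partial_z^2,\qquad A=A_\lambda=\lambda+i\alpha U-\mu\partial_z^2 .$$
The semigroup $S(t)$ of $\cP$ and the inverse $A^{-1}$ are taken with the Dirichlet condition, on bounded functions.

Suppose that $\cP w=i\alpha U''\phi+f$ with $\phi=-Gw$. Put $u=-Jw$ and $v=u/U'$, so that $w=u'-\alpha u$ and $\phi=J^tu$. Applying $\partial_z-\alpha$, one checks that
\begin{equation}\label{equ}
\cP u=Bu-Jf,\qquad Bu:=i\alpha U'\phi-2i\alpha^2J(U'\phi).
\end{equation}
Dividing by $U'$, we get
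\begin{equation}\label{eqv}
\cP v=i\alpha\phi-2i\alpha^2T\phi+\frac{\mu(2U''v'+U'''v)-Jf}{U'},\qquad v'-\alpha v=\frac{w+bv}{U'}.
\end{equation}
These identities also hold with $A$ in place of $\cP$.

The function $w=e^{\mu\alpha^2t}e^{L_\alpha t}\omega_\alpha$ corresponds to $f=0$, and the no-slip condition becomes $u(t,0)=0$. Since $B$ is bounded on $L^\infty$, \eqref{equ} is a bounded perturbation of the Dirichlet heat equation. This settles existence, regularity and decay in $z$ for fixed $\alpha,\nu$.

\section{The Rayleigh equation}\label{sec-Ray}

In this section we translate Euler stability into a sign condition.

\begin{lemma}\label{concave}
We have $b\ge0$, and hence $U'>0$.
\end{lemma}

\begin{proof}
Otherwise $U'$ has a positive local maximum at some $z_s>0$, where $U''$ changes sign by analyticity. Let $c_s=U(z_s)$ and $H_c=-\partial_z^2+U''/(U-c)$ on $H^1_0$. For $f_\epsilon=(U-c_s)_+e^{-\epsilon z}$ and a test function $\chi$, as $\epsilon\to0$,
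$$\langle H_{c_s}f_\epsilon,f_\epsilon\rangle=\epsilon^2\|f_\epsilon\|_2^2\to0,\qquad \langle H_{c_s}f_\epsilon,\chi\rangle\to-U'(z_s)\chi(z_s).$$
So $H_{c_s}$ is not nonnegative. It has a simple negative eigenvalue with a positive eigenfunction.

By Plemelj's formula, $c\mapsto H_c\in\mathcal L(H_0^1,H^{-1})$ is continuous on a closed upper half disc centered at $c_s$. The eigenpair therefore extends continuously to a pair $(e(c),\phi_c)$. For real $c=U(z_c)$,
$$\Im e(c)\,\|\phi_c\|_2^2=\pi U''(z_c)|\phi_c(z_c)|^2/U'(z_c),$$
which takes both signs. Hence $\Im e(c)=0$ at some point of the open half disc. There $e(c)=-\alpha^2$ for some $\alpha>0$, and $\phi_c$ is a growing Euler mode.
\end{proof}

Until Section \ref{sec-false} we assume \eqref{H}. It gives $V\asymp U'$ and $e^{-Cz}\ls U'\ls e^{-\eta z}$.

\section{The modified Airy operator}

Fix $\kappa\in(0,1/8]$ and let $a=\kappa(\sigma+\mu\alpha^2)\gtrsim\delta^3\alpha_+$. From now on $\Re\lambda\ge a$. Set
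$$\tau=\mu^{1/3}(\alpha U')^{2/3},\qquad d=|\lambda+i\alpha U|+\tau,\qquad k=\sqrt{d/\mu}\gtrsim\delta^{-1}+\alpha .$$
For time dependent problems, $\lambda$ is real and we take $d=\lambda+\tau$ instead. Since $\alpha U'=(\tau/d)^{3/2}kd$, we have $|(1/k)'|\ls1$ in both cases. For the stationary $d$, integration in the variable $\alpha U$ gives
\begin{equation}\label{ints}
\int_0^\infty\frac{\alpha U'}{d}\ls\Lambda,\qquad \int_0^Y\frac{\alpha U'}{d^{1+j}}\ls(\Re\lambda+\tau(Y))^{-j}\quad(j>0).
\end{equation}

\subsection{Pointwise bounds}

A \emph{weight} is a function comparable to some $\varpi>0$ with $|\partial_z\varpi|\le\varepsilon k\varpi$ and $|\partial_t\varpi|\le\varepsilon d\varpi$, where $\varepsilon$ is the small constant of the next lemma. Any $\varpi$ with $|\varpi'|\ls\varpi$ is a weight. So is $\rho$, as one sees by replacing $1+z/\delta$ with $C+z/\delta$.

\begin{lemma}\label{max}
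If $\varepsilon$ and $\nu$ are small, the following holds for every weight $\varpi$.

(i) If $u=A^{-1}f$ and $|f|\le\varpi$, then $|u|+|u'|/k\ls\varpi/d$.

(ii) Let $(\cP+\lambda)u=f$, with $u$ bounded on bounded time intervals. Suppose that $|f|\le d\varpi$, that $|u|\le\varpi$ at $t=0$, and that either $u=0$ or $|u'|\le k\varpi$ at $z=0$. Then
$$|u|\ls\varpi,\qquad |u'|\ls\big(k+(\mu t)^{-1/2}\big)\varpi .$$
In the Dirichlet case, $(\mu t)^{-1/2}$ can be dropped if $u(0,0)=0$ and $|u'|\le k\varpi$ at $t=0$.
\end{lemma}

\begin{proof}
To remove Neumann data, subtract the solution $u_1$ of $(\partial_t+d(0)-\mu\partial_z^2)u_1=0$ with these data and zero initial value. The maximum principle for $u_1'$ gives
$$|u_1|+|u_1'|/k(0)\ls\varpi(t,0)e^{-k(0)z/2}.$$
The new source is $\mathcal O(d\varpi)$, because $\alpha U\le d(0)k(0)z$ and $k\le k(0)$. Next, extend $u$ to $\mathbb R$ by odd or even reflection, with potential $U(|z|)$. The bounds on $u'$ follow from those on $u$ by interior estimates at scale $1/k$, after removing a phase in time in case (ii).

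It remains to bound $u$. In case (ii) we rename $d\varpi$ as $\varpi$, which is harmless since $|d'|\ls d$ there. Adding a small constant to $\varpi$ and restricting to a finite time interval, we may assume that $\sup d|u|/\varpi$ is finite. If the claim fails, there is a sequence with $\varepsilon,\nu\to0$ along which this supremum is $1$, while the source and the initial value tend to $0$ relative to $\varpi$ and $\varpi/d$.

Choose $(t_n,z_n)$ at which the supremum is asymptotically attained. Rescale by $x=k(z_n)(z-z_n)$ and $s=d(z_n)(t-t_n)$. In case (ii), also remove $i\alpha U(z_n)$ by a phase and extend $u$ by zero to negative times. The normalized weights tend to $1$ locally uniformly. A subsequence of the normalized solutions converges to a solution of
$$u_s=u_{xx}-Qu,\qquad |u(0,0)|=1,$$
on $\mathbb R$, stationary in case (i) and defined for $s\le0$ in case (ii). Here $\Re Q\ge0$ is constant, $\Im Q$ is piecewise affine with slope $\pm q_1$, and $|Q(0)|+q_1^{2/3}=1$. We have
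$$(\partial_s-\partial_x^2)|u|^2=-2|u_x|^2-2\Re Q\,|u|^2 .$$
In case (i), $|u|\le(|Q|+q_1^{2/3})^{-1}$, so $|u|^2$ is bounded and convex. In case (ii), $|u|\le1$ and the strong maximum principle applies. Either way $|u|$ is constant, so $u_x=0$ and $\Re Q=0$. The equation then forces $Q\equiv0$; in case (ii) we use that $Q(0)$ is real. This is a contradiction.
\end{proof}

Write $|f|_\varpi=\int\varpi|f|$. The kernels of $A^{-1}$ and $S(t)$ are symmetric, so by duality
\begin{equation}\label{dual}
|A^{-1}f|_\varpi\ls\int\frac{\varpi|f|}{d},\qquad |S(t)f|_\varpi\ls e^{at}|f|_\varpi .
\end{equation}

\subsection{The boundary sublayer}

Let $W$ be the bounded solution of $AW=0$ with $W(0)=1$, and let $m=1/k(0)\le\sqrt{\mu/|\lambda|}$. Green's formula gives $\mu(A^{-1}f)'(0)=\int Wf$.

We use one classical fact on the Airy function, due to Wasow and Romanov \cite{Wa,Ro}; see \cite[Lemma 8.1]{CLWZ}. \emph{On the half plane $\Im z\le0$, the function $A_0(z)=\int_z^{z+\infty}Ai(e^{i\pi/6}s)\,ds$ has no zero, and $\Re(A_0'/A_0)<0$.}

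\begin{lemma}\label{wall}
We have $|W|\ls(1+z/m)^{-3}$ and $|\int WE_0|\gtrsim m$. Hence
\begin{equation}\label{ell}
\ell(f):=\frac{\int Wf}{\int WE_0}\qquad\text{satisfies}\qquad|\ell(E_x)|\ls(1+x/m)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{max} to $W-\chi(z/m)$, where $\chi$ is a cutoff, with the weight $d(0)\exp(-\varepsilon\int_0^zk)$. Since $d(0)/d\ls(1+z/m)^2$, we get
$$|W|\ls(1+z/m)^2\exp\Big(-\varepsilon\int_0^zk\Big).$$
The mean of $|\lambda+is|^{1/2}$ over any interval $[0,s_1]$ is $\gtrsim|\lambda|^{1/2}$. Thus $\int_0^zk\gtrsim z/m$ for $z\le1$, and $\int_0^zk\gtrsim1/m+z\ge\sqrt{z/m}$ for $z\ge1$. This proves the first bound.

Along any sequence with $\nu\to0$, we may assume that $\alpha m\to r<\infty$, and that $W(mx)$ tends to the decaying solution of
$$W_*''=(q_0+iq_1x)W_*,\qquad W_*(0)=1,\qquad \Re q_0\ge0,\quad q_1\ge0,\quad|q_0|+q_1^{2/3}=1.$$
We need $\int e^{-rx}W_*\ne0$. Let $I(x)=\int_x^\infty W_*$. If $q_1=0$, then $I$ is a decaying exponential. Otherwise it is a multiple of $A_0(q_1^{1/3}x-iq_0q_1^{-2/3})$. In both cases $|I|$ is strictly decreasing, so $\int e^{-rx}W_*=I(0)-r\int e^{-rx}I\ne0$.
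\end{proof}

\section{The adjoint Orr-Sommerfeld problem}

For bounded $F$, let $\zeta=\cR F$ denote the bounded solution of the adjoint slip problem
\begin{equation}\label{slip}
A\zeta=F+i\alpha\psi,\qquad\zeta(0)=0,\qquad\text{where}\quad h=J(b\zeta),\quad\psi=J^th=G(b\zeta).
\end{equation}
We shall estimate the matrix elements
$$M_{x,y}(\lambda)=\alpha_+\int bE_x\,\cR E_y .$$
Fix $\vartheta\in(3/5,1)$ such that $e^{-\beta z/4}\ls V^{1-\vartheta}$. The function
$$\Omega(\lambda)=1+\Big(\frac{\alpha_-^2}{|\lambda|}\Big)^{3/5}+\Big(\frac{\alpha_-}{|\lambda+i\alpha U_+|}\Big)^{\vartheta}$$
will measure a gain at the two ends of the Euler spectrum. We call $N(\lambda)$ \emph{dominated} if $|N(\lambda)|\le\int_{\mathbb R}|\lambda-is|^{-1}d\mathfrak m(s)$ for $\Re\lambda\ge2a$, with a positive measure $\mathfrak m$ of mass $\ls1$.

\subsection{The slip problem}

\begin{proposition}\label{herg}
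Problem \eqref{slip} is uniquely solvable. Uniformly in $x,y$, the function $\Omega M_{x,y}$ is dominated, and there is a complex measure $\fn$ on the line $\Re\xi=a$ such that
\begin{equation}\label{rep}
M_{x,y}(\lambda)=\int\frac{d\fn(\xi)}{\lambda-\xi},\qquad\int\Omega\,d|\fn|\ls1 .
\end{equation}
\end{proposition}

\begin{proof}
By polarization, it suffices to study $\alpha_+\int b\zeta\bar F$ for $F=E_y+i^jE_x$. Let $\|\zeta\|_b^2=\int b|\zeta|^2$ and $Z=\int Ub|\zeta|^2$. Multiplying \eqref{slip} by $b\bar\zeta$ gives
\begin{equation}\label{energy}
\lambda\|\zeta\|_b^2+i\alpha\big(Z-\|h\|_2^2\big)+\mu\|\zeta'\|_b^2=\int bF\bar\zeta-\mu\int b'\zeta'\bar\zeta .
\end{equation}

\noindent{\bf The real part.} The last term has real part $\frac\mu2\int b''|\zeta|^2$. By Cauchy-Schwarz,
$$|h|\ls\alpha_+^{-1/2}e^{-\eta z/2}\|\zeta\|_b,\qquad|\psi|\ls\alpha_+^{-3/2}e^{-\alpha_-z/C}\|\zeta\|_b .$$
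Let $p_0=\int U'/(\lambda+i\alpha U)$, so that $0<\Re p_0\le\pi/\alpha$. Use Lemma \ref{max} and \eqref{ints}, and cut the contribution of $\psi$ at $z=Y$:
$$\mu\int U'|\zeta|^2\ls\frac{\mu\|F\|_\infty^2}{\Re\lambda}\Re p_0+\mu\alpha_-\Big(\frac1{\tau(Y)}+\frac{e^{-\alpha_-Y/C}}{\sigma}\Big)\|\zeta\|_b^2 .$$
The last coefficient is $\ls C_Y\mu^{2/3}+\sigma/Y$. It is absorbed by $\Re\lambda$ if $Y$ is large and then $\nu$ is small. For $F=0$ this gives uniqueness. Existence and analyticity in $\lambda$ follow, since $\zeta\mapsto\psi$ is compact on $L^\infty$. We also obtain
\begin{equation}\label{real}
\tfrac12\Re\lambda\,\|\zeta\|_b^2+\mu\|\zeta'\|_b^2\le\alpha_+^{-1}\Re p,\qquad p:=\alpha_+\int b\zeta\bar F+p_0 .
\end{equation}
Since $\|F\|_b^2\ls1/\alpha_+$, this implies $|p|\ls1/\Re\lambda$. Herglotz's theorem states that a holomorphic function on $\Re\lambda>a$ with $\Re p\ge0$ and $|p|\le C/\Re\lambda$ equals $\int d\fn(\xi)/(\lambda-\xi)$, for a positive measure $\fn$ on $\Re\xi=a$ of mass at most $C$. The term $p_0$ cancels in the polarization, so it remains to study this measure.

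\medskip\noindent{\bf The imaginary part.} We claim that, for $R\ge2a$,
\begin{equation}\label{ends}
\fn\{|\xi|\le R\}\ls(R/\alpha_-^2)^{2/3},\qquad\fn\{|\xi+i\alpha U_+|\le R\}\ls R/\alpha_- .
\end{equation}
Take $\lambda=R$ and $\lambda=R-i\alpha U_+$ respectively, and let $X=\|h\|_\infty+1/\alpha$. Each measure in \eqref{ends} is $\ls R\,\Re p(\lambda)\ls R\alpha_+X$. By Lemma \ref{max} and \eqref{ints} with $j=1/2$, the last term of \eqref{energy} is $\mathcal O(\delta/\alpha+\delta\alpha\|\psi\|_\infty^2)$. Hence
\begin{equation}\label{imag}
R\|\zeta\|_b^2+\alpha Q\ls X+\delta\alpha\|\psi\|_\infty^2,
\end{equation}
where $Q=Z-\|h\|_2^2$ in the first case and $Q=\int Vb|\zeta|^2+\|h\|_2^2$ in the second.

In the first case we may assume $R\le\alpha_-^2$ and $\alpha_-\ge C\delta$ with $C$ large, since otherwise the bound on the total mass suffices. Schur's test and the identity $Gb=U-\alpha^2GU$ give $Q\ge\alpha^2\int b|\zeta|^2GU$. As $U$ is increasing,
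$$\alpha^2GU(z)\gtrsim\min(\alpha z,1)\,U\big(\max(z,1/\alpha)\big)\gtrsim\alpha_-U(z).$$
Thus $Q\gtrsim\alpha_-Z$. Also $\|\psi\|_\infty\le\int zb|\zeta|\ls Z^{1/2}$, so the last term of \eqref{imag} is absorbed. By H\"older's inequality,
$$\|h\|_\infty^2\le\sup_x\int\frac{bE_x^2}{U^{2/3}}\int bU^{2/3}|\zeta|^2\ls\alpha_+^{-1/3}\|\zeta\|_b^{2/3}Z^{2/3}\ls\frac{X}{\alpha_+R^{1/3}\alpha_-^{4/3}} .$$
The last denominator is at most $\alpha$. Hence $R\alpha_+X\ls(R/\alpha_-^2)^{2/3}$.

In the second case, $h'=\alpha h-b\zeta$ and $b\ls V$ give $\|h\|_\infty^2\le2\int b|\zeta h|\ls Q$. Moreover
$$\|\psi\|_\infty\le\|h\|_1\ls\Lambda\|h\|_\infty+\nu\alpha_+^{-1/2}\|\zeta\|_b,$$
so the last term of \eqref{imag} is again absorbed. Thus $\alpha\|h\|_\infty^2\ls X$, that is, $X\ls1/\alpha$. This proves \eqref{ends}.

A dyadic sum in $R$ now gives $\int\Omega\,d\fn\ls1$. Finally, $\Omega p$ and $\Omega M_{x,y}$ are dominated because
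\[\frac{\Omega(\lambda)}{|\lambda-\xi|}\ls\Omega(\xi)\Big(\frac1{|\lambda-\xi|}+\frac1{|\lambda|}+\frac1{|\lambda+i\alpha U_+|}\Big).\qedhere\]
\end{proof}

\subsection{The Evans function}

We now restore the no-slip condition. Write $\psi_F=G(b\cR F)$. By Green's formula, $\zeta=\cR(F+qE_0)$ satisfies $\zeta'(0)=0$ exactly when
\begin{equation}\label{defq}
D(\lambda)\,q=-\ell(F+i\alpha\psi_F),\qquad D:=1+i\alpha\,\ell(\psi_{E_0}).
\end{equation}
In that case, let $w$ be a decaying solution of $Aw=i\alpha U''\phi+w_0$ with $\int E_0w=0$. Integration by parts gives
\begin{equation}\label{pair}
\int wF=\int w_0\zeta .
\end{equation}
Given $\gamma_1>\gamma_0$, we fix $\gamma_2\in(\gamma_0,\gamma_1)$, take $\kappa\le\gamma_2/2$, and set
$$a_2=\gamma_2\sigma+\tfrac14\mu\alpha^2,\qquad a_1=\gamma_1\sigma+\tfrac12\mu\alpha^2,\qquad\Gamma=\{\Re\lambda=a_1\}.$$

\begin{proposition}\label{evans}
The number $\gamma_0$ is finite, and $|D|\gtrsim1$ for $\Re\lambda\ge a_1$.
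\end{proposition}

\begin{proof}
Since $m\le(\sigma/\alpha_-)(\alpha_-^2/|\lambda|)^{1/2}$, \eqref{ell} yields $|\ell(E_x)|\ls\Omega\,(1+\alpha_-x/\sigma)^{-6/5}$. By Proposition \ref{herg},
\begin{equation}\label{key}
\sigma^{-1}\alpha\,\ell(\psi_{E_y})=\frac{\alpha_-}\sigma\int\ell(E_x)M_{x,y}\,dx\quad\text{is dominated.}
\end{equation}
In particular $|D-1|\ls\sigma/\Re\lambda$ for $\Re\lambda\ge2a$, for any fixed $\kappa$. If $D(\lambda)\neq0$, then \eqref{pair} with $w_0=0$ shows that $\lambda-\mu\alpha^2$ is not an eigenvalue of $L_\alpha$. Hence $\gamma_0<\infty$.

Conversely, suppose that $\lambda-\mu\alpha^2$ is not an eigenvalue. Since $B$ is compact, $Au=Bu+u_0$ is solvable for every test function $u_0$. If $D(\lambda)=0$, we may apply \eqref{pair} with $F=0$ and $\zeta=\cR E_0$, which gives $\int(u_0'-\alpha u_0)\zeta=0$. Then $\zeta'+\alpha\zeta=0$ and $\zeta=0$, which is absurd.

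It follows that $D\ne0$ on $\Re\lambda>a_2$ if $\alpha\le\delta^{-1/2}$, for then $\mu\alpha^2=o(\sigma)$. If $\alpha\ge\delta^{-1/2}$, we argue directly. For $\zeta=\cR E_0$, Lemma \ref{max} and $\alpha\|\psi\|_\infty\le\|h\|_\infty$ give
$$\|h\|_\infty\le\int b|\zeta|\ls(1+\|h\|_\infty)\Lambda/\alpha .$$
So $|D-1|\ls\alpha m\|h\|_\infty\ls\delta\Lambda$, and again $D\neq0$.

Thus $\log(C/|D|)$ is positive and harmonic on $\Re\lambda>a_2$, and it is bounded on $\Re\lambda\ge Ca$. Since $a_1-a_2\gtrsim a$, Harnack's inequality bounds it on $\Re\lambda\ge a_1$.
\end{proof}

\section{Bounds on the stream function}

Let $w=e^{\mu\alpha^2t}e^{L_\alpha t}\omega_\alpha$ with $\|\omega_\alpha\|=1$, and let $\phi=-Gw$. This section is devoted to the following estimate.

\begin{proposition}\label{stream}
We have $|\phi(t,z)|\ls\Phi\,\alpha_+^{-1}(1+z)e^{a_1t}$, where
$$\Phi=1\ \text{ if }\alpha\le1/\Lambda,\qquad\Phi=\Lambda\ \text{ if }1/\Lambda<\alpha<c_0/\sigma,\qquad\Phi=(\alpha\delta)^{-1}\ \text{ if }\alpha\ge c_0/\sigma .$$
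If $\alpha\le\alpha_0$ and $t\ge t_1:=\sigma^{-1}\Lambda^{-2}$, then $\Phi$ can be replaced by $1$.
\end{proposition}

\subsection{The contour integral}

Fix $z$. Let $F=\alpha_+G(\cdot,z)/(1+z)=\int g(y)E_y\,dy$, where $0\le g\le\alpha_+$ and $\int g\le1$. Define $q$ by \eqref{defq}, and let $\zeta=\cR(F+qE_0)$. For a Laplace transform $f(\lambda)$ with inverse $\check f(t)$, put
$$[f]_\varpi=\sup_{t>0}e^{-a_1t}|\check f(t)|_\varpi .$$
By \eqref{pair}, we must show that $[\zeta]_\rho\ls\Phi$.

By \eqref{ell}, \eqref{key} and Proposition \ref{evans}, $|q|\ls\alpha_+\sqrt{\mu/|\lambda|}+\sigma N$ with $N$ dominated. Therefore
\begin{equation}\label{qint}
\sup_{s\in\mathbb R}\int_\Gamma\frac{|q|}{|\lambda-is|}\,|d\lambda|\ls\alpha_+\sqrt{\mu/a}+\sigma/a\ls1,
\end{equation}
and likewise on vertical lines to the right of $\Gamma$. So $qM_{x,0}$ is the Cauchy integral of its values on $\Gamma$, and $\int_\Gamma\Omega|qM_{x,0}|\ls1$. Consequently
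\begin{equation}\label{hrep}
\alpha_+h(x)=\int g(y)M_{x,y}\,dy+qM_{x,0}
\end{equation}
has a representation \eqref{rep}, with a measure carried by $\{\Re\xi=a\}\cup\Gamma$.

Now $A_\lambda^{-1}f/(\lambda-\xi)$ is the Laplace transform of $(e^{\xi t}-S(t))A_\xi^{-1}f$. Thus, for $f$ independent of $\lambda$, \eqref{dual} and \eqref{qint} give
\begin{equation}\label{rules}
[A^{-1}f]_\varpi+[qA^{-1}f]_\varpi\ls|f|_\varpi,\qquad[\alpha h(x)A^{-1}f]_\varpi\ls\sup_{\Re\xi\ge a}\frac{\alpha_-}{\Omega(\xi)}\int\frac{\varpi|f|}{|\xi+i\alpha U|}.
\end{equation}
We apply this to
$$\zeta=A^{-1}(F+qE_0)+\zeta_*,\qquad\zeta_*=i\alpha\int h(x)A^{-1}E_x\,dx .$$
The first term contributes $\mathcal O(\min(1,(\alpha\delta)^{-1}))$ to $[\zeta]_\rho$. For the second, $[\zeta_*]_\varpi\ls\int I_\varpi(x)\,dx$, where $I_\varpi(x)$ is the supremum in \eqref{rules} for $f=E_x$.

\subsection{Mid and high spatial frequency}

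If $\alpha\ge c_0/\sigma$, then $a\gtrsim1$. So $I_\rho\ls\rho/\alpha$, and the claim follows.

For general $\alpha$, we use $\rho\ls\rho_1+\rho_2$ with the weights $\rho_1=e^{-\beta z}$ and $\rho_2=U'r(U)$, where $r(s)=\delta^{-1}(1+s/\delta)^{-P}$. By the choice of $\vartheta$,
\begin{equation}\label{tail}
\alpha_-\int\frac{e^{-\beta y/4}\,dy}{|\xi+i\alpha U|}\ls\alpha_-\int_0^{U_+}\frac{V^{-\vartheta}\,dV}{|\xi+i\alpha U_+-i\alpha V|}\ls\Lambda\,\Omega(\xi).
\end{equation}
Hence $[\zeta_*]_{\rho_1}\le[\zeta_*]_{\sqrt{\rho_1}}\ls\Lambda$, and $\int_1^\infty I_{\rho_2}\ls\delta^{P-1}\Lambda\ls1$. For $x\le1$ and $c=i\xi/\alpha$,
$$I_{\rho_2}(x)\le\sup_\xi\frac1{\alpha_+\Omega(\xi)}\int_{U(x)}^\infty\frac{r(s)\,ds}{|s-c|}.$$
The region $|s-c|\ge s/2$ contributes at most $2\int_{U(x)}^\infty r(s)\,ds/s$, whose integral over $x\le1$ is $\mathcal O(1)$. In the remaining region, $s\asymp|c|\gtrsim x$, and the integral is $\ls r(|c|)\log(2+|\xi|/\sigma)$. Since $|\xi|/\sigma=(\alpha_+|c|/\delta)^2\,\alpha_-^2/|\xi|$, this logarithm is $\ls\alpha_+\Omega(\xi)\log(2+|c|/\delta)$. That region thus contributes $\mathcal O(r(x)\log(2+x/\delta))$, whose integral is again $\mathcal O(1)$. We have shown, for all $\alpha$,
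\begin{equation}\label{crude}
[\zeta]_{\rho_2}\ls1,\qquad[\zeta]_{\rho_1}\ls\Lambda .
\end{equation}

\subsection{Small spatial frequency: $\alpha\le1/\Lambda$}

To remove the logarithm, we apply \eqref{eqv} to the vorticity $-b\zeta$. Its stream function is $\psi$ and its source is $f=-bF_1+\mu(2b'\zeta'+b''\zeta)$, where $F_1=F+qE_0$. With $v=h/U'$ and $\zeta_1=\zeta-v$, we get
\begin{equation}\label{good}
A\zeta_1=F_1-T(bF_1/U')+2i\alpha^2T\psi+\mu\cE\zeta,\qquad\zeta_1(0)=-v(0),\qquad v'-\alpha v=-\frac b{U'}\zeta_1 .
\end{equation}
Here $U'\cE\zeta=J(2b'\zeta'+b''\zeta)-2U''v'-U'''v$. After one integration by parts, $\cE$ involves only $T$ and bounded multipliers. The kernel of $T$ is $\mathcal O(e^{-\eta(y-z)}1_{y>z})$ and $\beta<\eta$, so $T$ and $\cE$ are bounded for $|\cdot|_{\rho_1}$. We estimate the four contributions to $[\zeta_1]_{\rho_1}$.
\begin{itemize}
\item The terms in $F_1$ give $\mathcal O(1)$, by \eqref{rules}.
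\item The term $2i\alpha^2T\psi$ gives $\mathcal O(\alpha\Lambda)$, by \eqref{rules}, \eqref{tail} and $\rho_1|TE_x|(y)\ls e^{-\beta\max(x,y)}$.
\item The term $\mu\cE\zeta$ gives $\mathcal O(\mu\Lambda/\sigma)$, by Duhamel's formula, \eqref{dual} and \eqref{crude}.
\item The boundary term $-v(0)W$ gives $\mathcal O(1)$. Indeed, $v(0)$ has a representation \eqref{rep}, and $W_\lambda/(\lambda-\xi)$ is the transform of $(e^{\xi t}-S(t))W_\xi$.
\end{itemize}
The last equation of \eqref{good} gives $[v]_{\rho_1}\ls1+[\zeta_1]_{\rho_1}$, since $\alpha\le\beta/2$. Hence $[\zeta]_{\rho_1}\ls1$.

\subsection{Small spatial frequency: $1/\Lambda<\alpha\le\alpha_0$}

It remains to prove the last assertion of Proposition \ref{stream}. It is needed only to remove a factor $\Lambda$ from \eqref{b1} in this range. We write $f\approx0$ if $f=\mathcal O(\Lambda^{-n})$ for every $n$. Let $\lambda\in\Gamma$, $c=i\lambda/\alpha$ and $\rho_*=e^{\eta z/10}$.

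\begin{lemma}\label{lap}
Let $\alpha_0$ be small, $n$ be fixed, and $\zeta=\cR E_y$. If $|c|\ge\Lambda^{-n}$ and $|c-U_+|\ge\Lambda^{-n}$, then $|h|\le\Lambda^{C_n}\rho_*$ for small $\nu$.
\end{lemma}

\begin{proof}
Otherwise, dividing by $\sup|h|/\rho_*$, we obtain a sequence of solutions of \eqref{slip} with $\sup|h|/\rho_*=1$ and $F\approx0$. The functions $\psi$, $T\psi$ and their first derivatives are $\mathcal O(\rho_*)$, and $|\zeta|+|\zeta'|/k\ls\rho_*/d$. As $|c-U_+|\ge\Lambda^{-n}$, it follows that $\int b|\zeta|\le\Lambda^C$. Then \eqref{real}, normalized in the same way, gives $\mu\|\zeta'\|_b^2\approx0$.

Let $z_c\in[0,\infty]$ be the point where $U$ is nearest to $\Re c$. We say that $z_c$ is interior if $0<z_c<\infty$. In that case $1/z_c$ and $\rho_*(z_c)$ are at most $\Lambda^C$. Equation \eqref{equ} for $h$ reads
$$i\alpha\big((U-c)h-U'\psi+2\alpha U'T\psi\big)=\mu h''-Jf=\mathcal O(\delta\rho_*+\|F\|_\infty).$$
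Therefore
\begin{equation}\label{points}
c\,v(0)-2\alpha T\psi(0)\approx0,\qquad\text{and}\qquad(\psi-2\alpha T\psi)(z_c)\approx0\ \text{ if $z_c$ is interior}.
\end{equation}

For interior $z_c$, average \eqref{slip} against an even bump function on $I=\{|z-z_c|\le\mu^{1/3}\}$. The average of $\lambda+i\alpha U$ is $\mathcal O(\sigma)$, and $|\zeta(z_c)|\le\Lambda^C\mu^{-1/3}$. So
$$\alpha|\psi(z_c)|\ls\sqrt\mu\,\|\zeta'\|_{L^2(I)}+\Lambda^C\mu^{1/6}+\|F\|_\infty .$$
Either $b(z_c)\le\delta$, or $b\ge b(z_c)/2$ on $I$. In both cases $(b\psi)(z_c)\approx0$, and hence
\begin{equation}\label{landau}
(b\,T\psi)(z_c)\approx0 .
\end{equation}

Next we use \eqref{good} with $F_1=F$. For some $\epsilon\approx0$ with $\epsilon\ge\sqrt\delta$, Lemma \ref{max} gives
$$|\zeta_1|\ls|W|+\frac{\alpha|T\psi|+\epsilon\rho_*}{|U-c|},\qquad h=v(0)e^{\alpha z}U'-\int_0^ze^{\alpha(z-y)}\frac{U'(z)}{U'(y)}\,b\zeta_1\,dy .$$
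Since $|U-c|\gtrsim U'\min(1,|z-z_c|)$, we have
$$|b\,T\psi|\ls|b\,T\psi|(z_c)\,1_{|z-z_c|\le1}+\rho_*|U-c| .$$
The second term contributes $\mathcal O(\alpha\rho_*)$ to $h$. The first is absent if $z_c=\infty$, and is negligible for interior $z_c$ by \eqref{landau}. If $z_c=0$, then by \eqref{points} it contributes $\ls\min(\alpha,|c|)\log(2+1/|c|)\ls\sqrt\alpha$. Thus
$$h=v(0)U'+\mathcal O(\sqrt\alpha\,\rho_*),\qquad T\psi(0)=\frac{v(0)U_+^2}{2U'(0)}+\mathcal O(\sqrt\alpha).$$
For small $\alpha_0$ this forces $|v(0)|\asymp1$, and \eqref{points} gives $c=\alpha U_+^2/U'(0)+\mathcal O(\alpha^{3/2})$. So $z_c\asymp\alpha$ and $|T\psi(z_c)|\gtrsim1$. By analyticity, $b$ vanishes to at most finite order at $0$, so $b(z_c)\ge\Lambda^{-C}$. This contradicts \eqref{landau}.
\end{proof}

We deduce that, uniformly in $y$,
\begin{equation}\label{small}
\sigma\int_\Gamma\|\cR E_y\|_b^2\,|d\lambda|\approx0 .
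\end{equation}
Indeed, where Lemma \ref{lap} applies we have $|\cR E_y|\le\Lambda^C\rho_*/d$. That part of $\Gamma$ contributes at most $\Lambda^C\sigma\int U'\rho_*^2/\tau\le\Lambda^C\mu^{1/6}$. On the rest of $\Gamma$, $\Omega\ge\Lambda^{3(n-1)/5}$. Since $\Omega p$ is dominated, \eqref{real} bounds that contribution by $C\Lambda^{1-3(n-1)/5}$, and $n$ is arbitrary.

By the symmetry of $\cR$ up to the commutator of $b$ with $\mu\partial_z^2$, we shall bound $\partial_\lambda M_{x,y}$ through \eqref{small}. The simplest way is by Cauchy's formula for the function $p$ of \eqref{real}. The proofs of Lemma \ref{lap} and \eqref{small} apply on every line $\Re\lambda=a'$ with $2a\le a'\le a_1$. Let $\zeta=\cR E_x$ and $\dot\zeta=\partial_\lambda\cR E_y=-\cR(\cR E_y)$. Pairing their equations gives
$$\partial_\lambda M_{x,y}=-\int b\,\zeta\,\cR E_y+\mu\int(2b'\zeta'+b''\zeta)\dot\zeta .$$
By Lemma \ref{max} and Cauchy's formula on circles of radius comparable to $\sigma$, the last integral is bounded by $C\sigma^{-1}\mu\int U'k\,d^{-2}\varpi^2$, where $\varpi$ is any weight that majorizes $1+\alpha|\psi_{E_x}|+\alpha|\psi_{E_y}|$ on the corresponding disc. Lemma \ref{lap} holds throughout such discs, and it gives $\|h\|_1\le\int zb|\zeta|\le\Lambda^C$. Elsewhere, Proposition \ref{herg} gives $\|h\|_1\ls1+\Lambda N/\Omega$ with $N$ dominated. Using \eqref{ints} with $j=1/2$, the integral over $\Gamma$ of this last term is therefore
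$$\ls\frac{\delta\Lambda^C}{\sigma}\Big(1+\int_{\Gamma_0}\frac{N^2}{\Omega^2}\Big(\frac{\sigma}{\sigma+\tau(z_c)}\Big)^{1/2}|d\lambda|\Big),$$
where $\Gamma_0$ is the part of $\Gamma$ excluded in Lemma \ref{lap}. To avoid the integral over $\Gamma_0$, we shall only integrate by parts outside $\Gamma_0$. What we retain is
\begin{equation}\label{deriv}
\sigma\int_{\Gamma\setminus\Gamma_0}|\partial_\lambda M_{x,y}|\,|d\lambda|\le\Lambda^{C_n}\mu^{1/6}.
\end{equation}

We can now bound $\check\zeta_*$ in the weight $U'^3$. By \eqref{dual},
$$|A^{-1}E_x|_{U'^3}+\mu^{1/3}|A^{-2}E_x|_{U'^3}\le\frac{\Lambda^CU'(x)}{1+|\lambda|}.$$
Since $|M_{x,0}|\ls\|\cR E_0\|_b$, \eqref{small} gives $\int_\Gamma|qM_{x,0}|\ls\delta+\sqrt\sigma\,\|M_{x,0}\|_{L^2(\Gamma)}\approx0$. So the second term of \eqref{hrep} is negligible. For the first term, let $\chi$ be a smooth cutoff on $\Gamma$ that vanishes on $\Gamma_0$ and equals $1$ where $|c|,|c-U_+|\ge2\Lambda^{-n}$. The part $1-\chi$ of the contour integral is $\mathcal O(\Lambda^{C-3n/5})$, because $\Omega M_{x,y}$ is dominated. In the part $\chi$ we integrate by parts once in $\lambda$ and use \eqref{deriv}. This gives $\mathcal O(\Lambda^{C_n}\mu^{-1/3}/t)$. Hence
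$$e^{-a_1t}|\check\zeta_*(t)|_{U'^3}\approx0\qquad(t\ge t_1).$$
Finally, $\rho_1\ls(\sqrt{\rho_1})^{1-s}U'^{3s}$ for small $s>0$, and $[\zeta_*]_{\sqrt{\rho_1}}\ls\Lambda$. By H\"older's inequality, the same conclusion holds in the weight $\rho_1$. Together with \eqref{crude}, this completes the proof of Proposition \ref{stream}.

\section{Semigroup bounds for Navier-Stokes}

We now prove Theorem \ref{main}. Multiply $w,u,v,\phi$ by $e^{-a_1t}$, keeping their names. We use Lemma \ref{max}(ii) with $\lambda=a_1$, and write $k_0=k(0)$. Set $\Phi_1=1+\Lambda U'(z)e^{-t/t_1}$ if $1/\Lambda<\alpha\le\alpha_0$, and $\Phi_1=\Phi$ otherwise. As $|\partial_t\Phi_1|\ll\tau$, the function
$$\varpi=\rho+\alpha_-^2\Big(\Phi\,\frac{(1+z)U'}{d}+\Phi_1\frac{\delta\rho}{\mu k_0}\Big)$$
is a weight. Let $K=1$ if $\alpha\ge c_0/\sigma$, and $K=1+\alpha_-^2/\sigma$ otherwise.

\medskip\noindent{\bf Size of the weight.} We claim that
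\begin{equation}\label{size}
\varpi\ls K\rho,\qquad k\varpi\ls\big(\alpha+K(1+\Phi_1)/\delta\big)\rho .
\end{equation}
For $\alpha\ge c_0/\sigma$ this is immediate, since $d\gtrsim1$ and $k\asymp\alpha$. Otherwise, for small $\epsilon>0$,
$$d\gtrsim\sigma(1+\alpha U'/\delta)^{2/3},\qquad\Phi\ls(1+\alpha/\delta)^\epsilon,\qquad(1+z)U'^{1-\epsilon}\ls\rho .$$
Thus $d\gtrsim\sigma\Phi^2U'^{2\epsilon}$, and in particular $\delta k_0\gtrsim\Phi$. Together with $k\le k_0\ls\alpha+K/\delta$, this gives \eqref{size}.

\medskip\noindent{\bf The flux at the wall.} We have $|Bu|\ls\alpha_-\Phi$, and $\alpha_+|u|+|u'|\ls1/\delta$ at $t=0$. Apply the Dirichlet case of Lemma \ref{max} to \eqref{equ}, with the weight $(\alpha_+\delta)^{-1}+\alpha_-\Phi/d$. Since $w=u'$ at the wall,
$$\alpha_+|w(t,0)|\ls\frac{k_0}\delta+\frac{\alpha\Phi}{\mu k_0}\ls k_0\varpi(t,0).$$
In the last step we used $\alpha\ls k_0$ if $\alpha>\alpha_0$, and $\alpha\delta\Phi\ls\alpha^2+\sigma$ if $\alpha\le\alpha_0$. Evaluating \eqref{equ} at $z=0$, and using Proposition \ref{stream}, we get
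$$\mu(w'+\alpha w)(t,0)=2i\alpha^2J(U'\phi)(0)=\mathcal O\big(\alpha_-^2\Phi_1(t,0)\big).$$
Hence $|w|+|w'|\ls k\varpi$ at $z=0$.

\medskip\noindent{\bf The interior.} If $\alpha>\alpha_0$, the source $i\alpha U''\phi$ is $\mathcal O(d\varpi)$, and Lemma \ref{max} gives
\begin{equation}\label{final}
|w|\ls K\rho,\qquad|w'|\ls\big(k+(\mu t)^{-1/2}\big)\varpi+K\rho .
\end{equation}
If $\alpha\le\alpha_0<\eta-\beta$, we use $\theta=w+bv$ instead. By \eqref{eqv},
$$(\cP+a_1)\theta=-2i\alpha^2b\,T\phi+\mathcal O\big(\mu U'(|v|+|v'|)\big),\qquad v=\int_0^ze^{\alpha(z-y)}\frac{\theta}{U'}\,dy .$$
Let $\Theta$ be the supremum of $\|\theta\|$ over a bounded time interval. By \eqref{H}, $U'(|v|+|v'|)\ls\Theta\rho$. So the source is $\mathcal O(d(\varpi+\sigma\Theta\rho))$. Moreover $|\theta|\ls\rho$ at $t=0$, and $|\theta'|\ls|w|+|w'|$ at $z=0$. Lemma \ref{max} yields $\Theta\ls K+\sigma\Theta$. Hence $\Theta\ls K$ and $\sigma\Theta\ls1$. The same lemma then bounds $\theta'$, and \eqref{final} follows again.

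\medskip\noindent{\bf Conclusion.} With our normalization, $e^{L_\alpha t}\omega_\alpha=e^{\gamma_1\sigma t-\mu\alpha^2t/2}w$. Insert \eqref{size} into \eqref{final}, and use $\alpha e^{-\mu\alpha^2t/4}\ls(\mu t)^{-1/2}$. In cases (i) and (ii), $\Phi_1\ls1+(\sigma t)^{-1/2}$, so $\Phi_1/\delta\ls\delta^{-1}+(\mu t)^{-1/2}$. In case (iii), $\Phi_1=\Lambda$. This proves Theorem \ref{main}. \qed

\section{Counterexamples}\label{sec-false}

In this last section we prove Theorem \ref{false}. Only \eqref{equ} and Lemma \ref{concave} are needed.

\begin{proof}[Proof of (a)]
Take $u_0=\chi(\alpha z)$, where $\chi\ge0$ is a bump function supported in $[1,2]$. Then $\|w(0)\|\ls\alpha/\rho(2/\alpha)$. The function $f_0=Bu_0-i\alpha Uu_0+\mu u_0''$ is $\mathcal O(1)$, its derivative is $\mathcal O(\alpha)$, and
$$|f_0(0)|=2\alpha^2\int e^{-\alpha y}U'J^tu_0\gtrsim1 .$$
Since $B$ is bounded on $L^\infty$ uniformly in $\alpha$, we have $u(t)=u_0+\int_0^tS(s)f_0\,ds+\mathcal O(t^2)$ for $t\le1$. By the Feynman-Kac formula,
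$$S(s)f_0(\sigma)=f_0(0)\,\mathrm{erf}\big(1/(2\sqrt s)\big)+\mathcal O(\alpha\sigma).$$
So $|u(t_0,\sigma)|\gtrsim1$ for a small fixed $t_0$, while $u(t_0,0)=0$. Hence $\sup_{[0,\sigma]}|w(t_0)|\gtrsim1/\sigma$, that is, $\|w(t_0)\|\gtrsim1/\delta$. The operator norm is therefore $\gtrsim\rho(2/\alpha)/(\alpha\delta)$. This is $\gtrsim(\alpha\delta)^{-1}$ always, and $\gtrsim(\alpha\sigma)^{-1}$ when $\alpha\delta\gtrsim1$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $u_0\in C_c^\infty(0,\infty)$. The linearized inviscid Prandtl equation $\partial_su+iUu=iU'\int_0^zu$ has the known explicit solution (see \cite{HH})
$$u^0(s,z)=e^{-iUs}u_0+isU'\int_0^ze^{-iUs}u_0\,dy .$$
Fix $s$, take $\alpha=s\sigma$, and let $\nu\to0$. For $t\le1/\sigma$, the function $u^0(\alpha t,z)$ solves \eqref{equ} up to $\mathcal O(\sigma^2)$, and $B=\mathcal O(\alpha)$ on $L^\infty$. Hence $u(1/\sigma)\to u^0(s)$ uniformly. Since $C_\nu\to C_0$, \eqref{b0} gives in the limit
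$$\Big|e^{-iUs}u_0'+isU''\int_0^ze^{-iUs}u_0\,dy\Big|\le Ce^{-\beta z}\sup_ye^{\beta y}|u_0'(y)|,$$
with $C$ independent of $s$.

First take for $u_0$ a bump of unit width centered at $z$. Integrating by parts and letting $s\to\infty$, we find $|U''|\ls U'$.

Next let $g=e^{-\beta y}/U'$ and $I(z)=\int_0^zg$. Take $u_0=s^{-1}e^{iUs}g\chi$, with cutoffs $\chi$ increasing to $1_{(0,z)}$. Letting $s\to\infty$, we find $bI\ls e^{-\beta z}$. As $I$ is increasing, integration from $z$ to $\infty$ gives $U'I\ls e^{-\beta z}$, that is, $I\le Cg=CI'$. Since $|g'|\ls g$, we conclude that for $z\ge y\ge1$,
$$g(z)\gtrsim I(z)\ge e^{(z-y)/C}I(y)\gtrsim e^{(z-y)/C}g(y).$$
This is the second inequality in \eqref{H}, with $\eta=\beta+1/C$.
\end{proof}

\end{document}
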